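\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divr}{div}

\title{Generic global regularity for axisymmetric, swirl-free\\ Euler flows in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

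\begin{document}
\maketitle

\begin{abstract}
Axisymmetric, swirl-free Euler flows in $\R^d$ with $\omega/r^{d-2}$ bounded and compactly supported are known to be global when $d\leq 6$. The problem is open when $d\geq 7$. We prove that in every dimension, any such initial vorticity generates a global solution once a suitable, arbitrarily small part of it is removed. The support of this solution grows almost linearly, which is optimal up to a logarithm. It follows that global regularity is Baire generic in this class, and that the smooth data which blow up before a given time are nowhere dense in the $L^1$ topology of $\omega/r^{d-2}$. The hypothesis of the conditional blowup theorem of Miller and Tsai fails generically, however small its constant is taken. For arbitrary smooth data, we improve their lower bound on the blowup rate, and we continue the solution for all time as a weak solution that is smooth in space outside a closed null set.
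\end{abstract}

\tableofcontents

\section{Introduction}

The velocity $u$ and pressure $p$ of an ideal incompressible fluid in $\R^d$ satisfy the Euler equation
\begin{equation}\label{Euler}
\p_t u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0.
\end{equation}
Data in $H^s$, $s>1+\frac d2$, give a unique solution on a maximal interval $[0,T_{max})$. By the Beale--Kato--Majda criterion \cite{BKM,KP}, if $T_{max}$ is finite, then the supremum norm of the vorticity is not integrable on this interval.

Write $x=(x',x_d)$, $r=|x'|$, $z=x_d$, and $k=d-2\geq 1$. A flow is axisymmetric and swirl-free if $u=u_r(r,z,t)e_r+u_z(r,z,t)e_z$. It is determined by its scalar vorticity $\omega=\p_ru_z-\p_zu_r$, and \eqref{Euler} reduces to the transport of the relative vorticity:
\begin{equation}\label{Transport}
(\p_t+u\cdot\nabla)\xi=0,\qquad \xi=\frac{\omega}{r^k}.
\end{equation}
When $\xi$ is bounded, a singularity can therefore form only if vorticity is carried to $r=\infty$ in finite time.

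For $d=3$ this was excluded by Ukhovskii and Yudovich \cite{UY}; see also Danchin \cite{Danchin}. For $d=4$ it was excluded by Choi, Jeong, and Lim \cite{CJL} and by Miller and Tsai \cite[Theorem 1.2]{MT}. Lim and Jeong \cite{LJ} then used the kinetic energy to reach $d\leq 6$. The hypotheses on $\xi^0$ in this range were weakened by Shao, Wei, and Zhang \cite{SWZ} and, for $d=4$, by Miller \cite{Miller}. Vorticity of one sign gives global solutions in all dimensions, as shown by Lim \cite{Lim}. In the blowup constructions of Elgindi \cite{Elgindi} and of Shao, Wei, Zhang, and Zhang \cite{SWZZ}, the velocity is only $C^{1,\alpha}$ and $\xi^0$ is unbounded.

For $d\geq7$ and vorticity that changes sign, the problem is open. The estimate of Lim and Jeong bounds the radial speed by $Cr^{k/4}$, and the equation $\dot r=r^{k/4}$ blows up exactly when $d\geq 7$. This is the speed of the eroding dipole of Childress, Gilbert, and Valiant \cite{CGV}, which del Pino, Juneman, Musso, and Wei \cite{DJMW} have recently constructed for $d=3$. One should thus not expect a better estimate that holds for every solution. We show that a much better one holds for a dense set of solutions, in all dimensions and with no sign condition.

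Let $B_R$ be the closed ball of radius $R$ about the origin. Let $\X_{M,R}$ be the set of axisymmetric functions $\xi$ supported in $B_R$ with $|\xi|\leq M$, and let $\X$ be the union of these sets. This is the class of data in \cite{LJ}. Each $\xi^0\in\X$ generates a unique, energy conserving solution with bounded vorticity on a maximal interval $[0,T_{max})$. For smooth data it is the classical solution, with the same $T_{max}$ (Theorem \ref{LocalThm}). Our main result is the following.

\begin{theorem}\label{MainIntro}
Let $d\geq 3$, $\gamma>\frac12$, and $\epsilon>0$, and suppose that $\xi^0=\frac{\omega^0}{r^k}\in L^1(\R^d)$ is axisymmetric. Then there is a compact axisymmetric set $F$ with $\one_F\xi^0\in\X$ and
\[
\left\|\xi^0\right\|_{L^1(\R^d\setminus F)}<\epsilon,
\]
such that the solution with initial vorticity $\one_F\omega^0$ is global. There is a constant $C$ such that for all $t\geq 0$, its vorticity is supported in the ball of radius $C(1+t)\log^\gamma(2+t)$, and
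\begin{equation}\label{MainBound}
\|\omega(\cdot,t)\|_{L^\infty}\leq C\big((1+t)\log^{\gamma}(2+t)\big)^{d-2}.
\end{equation}
If $\omega^0$ is odd in $z$, then $F$ can be taken symmetric about the plane $z=0$.
\end{theorem}

We call $\xi^0$ \emph{anti-parallel} if it is odd in $z$ and nonnegative for $z>0$, and we write $\A_{M,R}$ for the anti-parallel elements of $\X_{M,R}$. This is the geometry proposed for blowup in \cite{MT}. We give both sets the $L^1$ metric, in which they are complete. On these sets, $L^1$ convergence of $\xi^0$ is equivalent to $W^{1,p}$ convergence of $u^0$ for any $2\leq p<\infty$. We call a datum \emph{smooth} if $u^0\in H^s$ for all $s$.

\begin{theorem}\label{GenericIntro}
Let $d\geq 3$ and $M,R>0$, and let $\Y$ be either $\X_{M,R}$ or $\A_{M,R}$.
\begin{enumerate}
\item[(i)] For every $T<+\infty$, the data with $T_{max}>T$ are open and dense in $\Y$. The same holds within the smooth elements of $\Y$.
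\item[(ii)] For all data in a dense $G_\delta$ subset of $\Y$, we have $T_{max}=+\infty$ and
\[
\liminf_{t\to+\infty}\frac{\|\omega(\cdot,t)\|_{L^\infty}}{(t\log t)^{d-2}}=0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The bound \eqref{MainBound} also gives new information when $d\leq6$. There the estimate of \cite{LJ} allows the support to grow like $t^{4/(6-d)}$, or exponentially if $d=6$. For $d=3$, the vortex patch of \cite{DJMW} has $\|\omega(\cdot,t)\|_{L^\infty}\sim t^{4/3}$. By Theorem \ref{MainIntro}, removing an arbitrarily small volume from that patch lowers the growth to $O(t\log^\gamma t)$.
\end{remark}

\begin{remark}
We do not decide whether some smooth solution blows up when $d\geq7$. The data $\one_F\omega^0$ are in general discontinuous, and for smooth data Theorem \ref{GenericIntro} gives any prescribed finite lifespan, not an infinite one. Our perturbations of the vorticity are not small in $L^\infty$. What the theorem does show is that blowup is unstable in $W^{1,p}$: no upper bound for $T_{max}$ can hold on a nonempty open set of smooth data in $\Y$.
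\end{remark}

The next two results require no change of the data. For $d\geq5$, Miller and Tsai \cite[Theorem 1.4]{MT} proved that blowup forces $\|\omega\|_{L^1}\gtrsim(T_{max}-t)^{-2\frac{d-2}{d-4}}$. Combining their velocity bound with that of Lim and Jeong raises this exponent in every dimension where the problem is open.

\begin{theorem}\label{RateIntro}
Let $d\geq7$ and $s>2+\frac d2$. Suppose that $u$ is an axisymmetric, swirl-free $H^s$ solution with $\xi^0\in L^1\cap L^\infty$ and $T_{max}<+\infty$. Then for all $0\leq t<T_{max}$,
\[
\|\omega(\cdot,t)\|_{L^1(\R^d)}\geq c\,(T_{max}-t)^{-2\frac{d-2}{d-6}},
\]
where $c>0$ depends only on $d$, $\|u^0\|_{L^2}$, $\|\xi^0\|_{L^1}$, and $\|\xi^0\|_{L^\infty}$.
\end{theorem}

Letting $\epsilon\to0$ in Theorem \ref{MainIntro} gives partial regularity for all time.

\begin{theorem}\label{PartialIntro}
Let $d\geq3$, and let $\xi^0\in\X$ be a smooth datum. Then its solution extends to a weak solution $u\in C(\R^d\times[0,+\infty))$ of \eqref{Euler} with
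\[
\|u(\cdot,t)\|_{L^2}\leq\|u^0\|_{L^2},\qquad |\omega|\leq\|\xi^0\|_{L^\infty}r^k.
\]
There is a closed set $\Sigma\subset\R^d\times[0,+\infty)$ such that for every $t\geq0$, the time slice $\Sigma_t$ has measure zero and $u(\cdot,t)\in C^\infty(\R^d\setminus\Sigma_t)$.
\end{theorem}

Our last result concerns anti-parallel flows.

\begin{definition}
For a solution with nonzero data in $\X$, let
\[
K_0=\|u^0\|_{L^2}^2,\qquad K_z(t)=\|u_z(\cdot,t)\|_{L^2}^2,\qquad S(t)=\max\{|x'|:x\in\supp\xi(\cdot,t)\}.
\]
For the zero solution we set all three equal to zero.
\end{definition}

Miller and Tsai \cite[Theorem 1.6]{MT} proved that a nonzero smooth anti-parallel solution blows up if $K_z(t)\geq\frac{1+\epsilon}{d}K_0$ throughout its lifespan. Although the constant tends to zero as $d\to+\infty$, the condition turns out to be exceptional for every positive constant.

\begin{theorem}\label{AntiIntro}
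Let $d\geq3$ and $M,R>0$.
\begin{enumerate}
\item[(i)] For every nonzero $\xi^0\in\A_{M,R}$ there is $c>0$ such that
\[
\sup_{0\leq\tau\leq t}S(\tau)\geq c(1+t)\qquad\text{for all }0\leq t<T_{max}.
\]
\item[(ii)] For every $\kappa>0$, the data for which $K_z(t)\geq\kappa K_0$ on $[0,T_{max})$ form a closed, nowhere dense subset of $\A_{M,R}$. The same holds within the smooth elements of $\A_{M,R}$.
\item[(iii)] For all data in a dense $G_\delta$ subset of $\A_{M,R}$, the solution is global and $\liminf_{t\to+\infty}K_z(t)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $|\xi^0|$ takes only the values $0$ and $1$, then $\|\omega(\cdot,t)\|_{L^\infty}=S(t)^{d-2}$. Part (i) therefore shows that the power of $t$ in \eqref{MainBound} cannot be lowered in any dimension. Earlier lower bounds for anti-parallel flows are due to Choi and Jeong \cite{CJ}, Gustafson, Miller, and Tsai \cite{GMT}, and Egamberganov and Yao \cite{EY}. For $d=3$, Cao, Fan, and Qin \cite{CFQ} obtained a linear lower bound on most of each interval $[T,2T]$, and we claim no novelty for (i) in that dimension. Theorem \ref{MainIntro} shows that the linear rate is the best possible for general measurable patches, up to a logarithm.
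\end{remark}

Here is the idea behind Theorem \ref{MainIntro}. By conservation of energy and Chebyshev's inequality, the particles that travel a distance $\lambda t$ by time $t$ have volume at most $K_0/\lambda^2$. We would like to remove the vorticity from these particles, but doing so changes the flow, and hence changes which particles are fast. We therefore solve for the flow and the removed set together, by Schauder's theorem. The use of that theorem to solve the Euler equation is classical \cite{Yudovich,Kato}. The new point is that the initial data depend on the future of the unknown flow.

Section \ref{DefSection} fixes notation, and Section \ref{BSSection} collects velocity estimates. Section \ref{LocalSection} contains the fixed point lemma and the local theory. Theorems \ref{MainIntro}, \ref{GenericIntro}, \ref{RateIntro}, and \ref{PartialIntro} are proved in Section \ref{GlobalSection}, and Theorem \ref{AntiIntro} in Section \ref{AntiSection}.

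\section{Definitions and notation}\label{DefSection}

We always take $d\geq3$ and $k=d-2$. Norms and volumes refer to Lebesgue measure on $\R^d$. For axisymmetric integrands, $\diff x=m_kr^k\diff r\diff z$, where $m_k$ is the area of the unit $k$-sphere. The group $O(d-1)$ acts on $x'$. A function is axisymmetric when it is invariant under this action, and a vector field is axisymmetric and swirl-free when it is equivariant. For such a field, the matrix $\Omega_{ij}=\p_iu_j-\p_ju_i$ is
\begin{equation}\label{OmegaDef}
\Omega=\omega\,(e_r\otimes e_z-e_z\otimes e_r).
\end{equation}
If also $\nabla\cdot u=0$, then $\Delta u_j=\sum_i\p_i\Omega_{ij}$, which we write as $\Delta u=\divr\Omega$.

Let $\mu(s)=s\log(e+1/s)$. For $A,T>0$, let $\V(A,T)$ be the set of continuous vector fields $v$ on $\R^d\times[0,T]$ that are divergence free, axisymmetric, and swirl-free, and satisfy
\[
|v(x,t)|\leq A,\qquad |v(x,t)-v(y,t)|\leq A\mu(|x-y|).
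\]
This is a closed convex set in the supremum norm. We use the following standard facts about log-Lipschitz fields; see \cite[Chapter 3]{BCD} and \cite[Chapter 8]{MB}.
\begin{enumerate}
\item[(F1)] Each $v\in\V(A,T)$ has a unique flow $X^v_t$ with $X^v_0=\mathrm{id}$. The maps $X^v_t$ are volume preserving homeomorphisms. They commute with $O(d-1)$, and so preserve the axis $r=0$.
\item[(F2)] $X^v_t$ is H\"older continuous on bounded sets, uniformly in $t\in[0,T]$.
\item[(F3)] $\sup_{x,t}|X^v_t(x)-X^w_t(x)|\to0$ as $\sup|v-w|\to0$, at a rate depending only on upper bounds for $A$ and $T$.
\end{enumerate}
For a field that is only locally log-Lipschitz, uniqueness, (F2), and (F3) hold near any compact piece of a trajectory.

\section{Estimates for the Biot--Savart law}\label{BSSection}

Given an axisymmetric $\xi$, set $\omega=r^k\xi$ and define $\Omega$ by \eqref{OmegaDef}. As in \cite[Proposition 4.1]{MT}, the associated velocity is
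\begin{equation}\label{BS}
\B\xi(x)=-\frac{1}{m_{d-1}}\int_{\R^d}\Omega(y)\frac{x-y}{|x-y|^d}\diff y.
\end{equation}
If $\omega\in L^1\cap L^\infty$, this is the unique divergence free, axisymmetric, swirl-free field in $L^2$ with scalar vorticity $\omega$. If $\xi$ is odd in $z$, then $\B\xi$ is also equivariant under the reflection $z\mapsto-z$.

\begin{proposition}\label{BSProp}
There is a constant $C_*=C_*(M,R)$, depending also on $d$, such that for all $\xi\in\X_{M,R}$ and $2\leq p<\infty$, the field $u=\B\xi$ satisfies
\begin{gather*}
|u(x)|\leq C_*(1+|x|)^{1-d},\qquad \|u\|_{L^2}\leq C_*,\\
|u(x)-u(y)|\leq C_*\mu(|x-y|),\qquad \|\nabla u\|_{L^p}\leq C_*p.
\end{gather*}
If $\xi_n\in\X_{M,R}$ and $\xi_n\to\xi$ in distributions, then $\B\xi_n\to\B\xi$ uniformly and in $L^2$.
\end{proposition}

\begin{proof}
We have $|\omega|\leq MR^k\one_{B_R}$, so the four bounds are the usual potential and Calder\'on--Zygmund estimates for a bounded, compactly supported density. For the last claim, $\xi_n\to\xi$ weak-$*$ in $L^\infty$. The kernel in \eqref{BS} is integrable on $B_R$, so $\B\xi_n\to\B\xi$ pointwise. The common modulus of continuity and the common majorant $C_*(1+|x|)^{1-d}\in L^2$ give uniform and $L^2$ convergence.
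\end{proof}

The next lemma is needed only for Theorems \ref{RateIntro} and \ref{AntiIntro}. The bound \eqref{FS} is of Feng--\v Sver\'ak type \cite{FS}, and is proved for $u_r$ in \cite[Proposition 4.5]{MT}. The bound \eqref{LJ} is a form of the key estimate of \cite{LJ}. We include short proofs of the versions we use.

\begin{lemma}\label{VeloLemma}
Suppose $|\xi|\leq M$ and $\omega\in L^1\cap L^\infty$. Let $u=\B\xi$ and $q=\frac{d}{d-1}$. Then
\begin{align}
\|u\|_{L^\infty}&\leq C_dM^{\frac12}\|\omega\|_{L^1}^{\frac12},\label{FS}\\
\|u\|_{L^2}^2&\leq C_dM^{1-\frac q2}\|\omega\|_{L^1}^{1+\frac q2},\label{EnergyL1}\\
|u(x)|&\leq C_d\left(\|u\|_{L^2}+M\right)(1+r)^{\frac k4}.\label{LJ}
\end{align}
\end{lemma}

\begin{proof}
Fix $x$ and let $r=|x'|$. For $\ell\leq r$, the ball $B_\ell(x)$ has at least $c(r/\ell)^k$ disjoint images under $O(d-1)$. Hence for every axisymmetric $f\geq0$ and every $\ell>0$,
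\begin{equation}\label{Copies}
\int_{B_\ell(x)}f\leq C\left(\frac{\ell}{r+\ell}\right)^k\int_{\R^d}f.
\end{equation}
Put $w(\ell)=\ell(r+\ell)^k$. Using \eqref{Copies} and the bound $|\omega|\leq M(r+\ell)^k$ on $B_\ell(x)$, we obtain
\[
|u(x)|\leq C\int_0^\infty\ell^{1-d}\left(\int_{B_\ell(x)}|\omega|\right)\frac{\diff\ell}{\ell}
\leq C\int_0^\infty\min\left(Mw,\frac{\|\omega\|_{L^1}}{w}\right)\frac{\diff\ell}{\ell}.
\]
Since $\diff\ell/\ell\leq\diff w/w$, this gives \eqref{FS}.

The weak type bound for the Riesz potential gives $|\{|u|>s\}|\leq C(\|\omega\|_{L^1}/s)^q$. As $q<2$, it follows that $\|u\|_{L^2}^2\leq C\|\omega\|_{L^1}^q\|u\|_{L^\infty}^{2-q}$. Together with \eqref{FS}, this gives \eqref{EnergyL1}.

Finally, because $\Delta u=\divr\Omega$, the mean of $u$ over $\p B_\sigma(x)$ is a Lipschitz function of $\sigma\in[0,\ell]$ with constant at most $\|\omega\|_{L^\infty(B_\ell(x))}$. Applying \eqref{Copies} to $|u|^2$, we find
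\[
|u(x)|\leq C\ell^{-\frac d2}\|u\|_{L^2(B_\ell(x))}+M\ell(r+\ell)^k
\leq\frac{C\|u\|_{L^2}}{\ell(r+\ell)^{k/2}}+M\ell(r+\ell)^k.
\]
The choice $\ell=\min(1,r^{-3k/4})$ gives \eqref{LJ}.
\end{proof}

\section{The Euler equation with bounded relative vorticity}\label{LocalSection}

The local theory in $\X$ follows the method of Yudovich \cite{Yudovich}. We go through it because the existence step is needed in a form that lets the data depend on the flow.

\subsection{Preliminaries}

\begin{definition}\label{SolDef}
A solution on $[0,T]$ with datum $\xi^0\in\X$ is a field $u$, belonging to $\V(A,T)$ for some $A$, such that for all $0\leq t\leq T$,
\[
u(\cdot,t)=\B\xi(\cdot,t),\qquad\text{where}\quad \xi(\cdot,t)=\xi^0\circ(X^u_t)^{-1}.
\]
A solution on $[0,T)$ is a field that is a solution on $[0,T']$ for every $T'<T$.
\end{definition}

\begin{proposition}\label{EnergyProp}
Every solution on $[0,T]$ satisfies \eqref{Euler}, with $\p_tu\in L^\infty_tL^2_x$, and $\|u(\cdot,t)\|_{L^2}$ is constant. If $u$ and $\tilde u$ are solutions whose relative vorticities remain in $\X_{M,R}$, then $y(t)=\|u(\cdot,t)-\tilde u(\cdot,t)\|_{L^2}^2$ satisfies
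\begin{equation}\label{Stability}
y(t)\leq C_1\left(y(0)/C_1\right)^{\exp(-C_2t)},
\end{equation}
where $C_1$ and $C_2$ depend only on $d$, $M$, and $R$.
\end{proposition}

\begin{proof}
Let $W\in C_c^\infty$ be divergence free. Averaging $W$ over $O(d-1)$ does not change its pairing with $u$ or with $(u\cdot\nabla)u$, so we may take $W$ axisymmetric and swirl-free. The function $\phi=-\int_0^rs^kW_z(s,z)\diff s$ vanishes on the axis and satisfies $\p_r\phi=-r^kW_z$ and $\p_z\phi=r^kW_r$. In particular it has compact support. Integration by parts gives
\[
\int u\cdot W\diff x=\int\xi\phi\diff x=\int\xi^0\,\phi\circ X^u_t\diff x.
\]
Since $\sum_iu_i\Omega_{ij}=u\cdot\nabla u_j-\frac12\p_j|u|^2$, it follows that
\[
\frac{\diff}{\diff t}\int u\cdot W\diff x=\int\xi\,u\cdot\nabla\phi\diff x
=\int\omega(u_zW_r-u_rW_z)\diff x=-\int(u\cdot\nabla)u\cdot W\diff x.
\]
Thus $-\p_tu$ is the Helmholtz projection of $(u\cdot\nabla)u$, which is bounded in $L^2$ by Proposition \ref{BSProp}. Pairing with $u$ gives conservation of energy.

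Pairing the difference of the two equations with $u-\tilde u$ gives, for all $p\geq2$,
\[
y'\leq2\|\nabla u\|_{L^p}\|u-\tilde u\|_{L^\infty}^{2/p}\,y^{1-1/p}\leq Cp\,y^{1-1/p}.
\]
Take $C_1=e^2(1+4C_*^2)$ and, where $y>0$, take $p=\log(C_1/y)$. Then $y'\leq C_2y\log(C_1/y)$, which implies \eqref{Stability}.
\end{proof}

\subsection{A fixed point lemma}

\begin{lemma}\label{FixedLemma}
Let $M,T>0$ and $0<R_0\leq R$, and put $\V=\V(C_*(M,R),T)$.
\begin{enumerate}
\item[(a)] Consider all pairs $v\in\V$, $\zeta\in\X$ such that $\zeta_t=\zeta\circ(X^v_t)^{-1}$ lies in $\X_{M,R}$ for $0\leq t\leq T$. The fields $(x,t)\mapsto\B\zeta_t(x)$ form a relatively compact subset of $\V$.
\item[(b)] Let $\xi^0\in\X_{M,R_0}$. Suppose that to each $v\in\V$ is assigned a measurable axisymmetric set $F^v\subset B_{R_0}$, in such a way that $v\mapsto\one_{F^v}$ is continuous into $L^1$ and
\[
X^v_t(F^v)\subset B_R\qquad\text{for }0\leq t\leq T.
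\]
Then there is $u\in\V$ which is a solution with datum $\one_{F^u}\xi^0$.
\item[(c)] Suppose in addition that $\xi^0$ is odd in $z$, and that $F^v$ is symmetric about $z=0$ whenever $v$ is equivariant under $z\mapsto-z$. Then $u$ can be taken equivariant under this reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $f\in C_c^\infty$, we have $\int f\zeta_t=\int(f\circ X_t^v)\zeta$. This is Lipschitz in $t$, with constant $C_*M|B_R|\|\nabla f\|_{L^\infty}$. Hence, along any sequence of pairs and of times with $|t-s|\to0$, the functions $\zeta_t-\zeta_s\in\X_{2M,R}$ tend to zero in distributions. By Proposition \ref{BSProp}, $\B\zeta_t-\B\zeta_s\to0$ uniformly. The fields are therefore uniformly equicontinuous in time. By the same proposition they belong to $\V$ and decay uniformly as $|x|\to\infty$. The Arzel\`a--Ascoli theorem applies.

(b) Define
\[
\xi^v_t=(\one_{F^v}\xi^0)\circ(X^v_t)^{-1},\qquad(\mathcal Tv)(\cdot,t)=\B\xi^v_t.
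\]
By hypothesis $\xi^v_t\in\X_{M,R}$, so by (a), $\mathcal T$ maps $\V$ into a compact subset of $\V$. Let $v_j\to v$ in $\V$. By (F3) and the continuity of $v\mapsto\one_{F^v}$,
\begin{equation}\label{WeakLimit}
\int f\xi_t^{v_j}=\int_{F^{v_j}}(f\circ X_t^{v_j})\,\xi^0\longrightarrow\int_{F^v}(f\circ X^v_t)\,\xi^0=\int f\xi^v_t
\end{equation}
for all $f\in C_c^\infty$ and all $t$. Thus $\mathcal Tv_j\to\mathcal Tv$ pointwise, and by compactness uniformly. Schauder's theorem gives a fixed point $u$, which is a solution by Definition \ref{SolDef}.

(c) The equivariant fields form a nonempty closed convex subset of $\V$ that is preserved by $\mathcal T$. Apply Schauder's theorem on this subset.
\end{proof}

\subsection{Local existence and continuous dependence}

\begin{theorem}\label{LocalThm}
Every $\xi^0\in\X$ has a unique solution on a maximal interval $[0,T_{max})$. If $T_{max}<+\infty$, then the supports of $\xi(\cdot,t)$ are not contained in a fixed ball. Anti-parallel data remain anti-parallel. If $u^0\in H^s$ with $s>2+\frac d2$, then the solution is the classical $H^s$ solution, and the two maximal times agree.
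\end{theorem}

\begin{proof}
For $\xi^0\in\X_{M,R_0}$, apply Lemma \ref{FixedLemma} with $F^v=B_{R_0}$, $R=R_0+1$, and $T=1/C_*(M,R)$. This gives a solution for a time depending only on $d$, $M$, and $R_0$, and so also gives the continuation criterion. Uniqueness follows from \eqref{Stability}. By uniqueness, oddness in $z$ is preserved. The plane $z=0$ is then invariant under the flow, so the sign condition is preserved too.

By \eqref{Transport}, the $H^s$ solution satisfies Definition \ref{SolDef} for as long as it exists, so it agrees with ours. It cannot break down before $T_{max}$, since its vorticity would then stay bounded, contrary to the Beale--Kato--Majda criterion.
\end{proof}

\begin{proposition}\label{OpenProp}
Suppose $\xi^0_n\to\xi^0$ in $\X_{M,R_0}$, and let $T<T_{max}(\xi^0)$. Then $T<T_{max}(\xi_n^0)$ for large $n$. Moreover $u_n(\cdot,t)\to u(\cdot,t)$ in $L^2$ and $X^{u_n}_t\to X^u_t$ uniformly, both uniformly in $t\in[0,T]$.
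\end{proposition}

\begin{proof}
Choose $R$ with $X^u_t(B_{R_0})\subset B_{R-1}$ for $t\leq T$. Let $T_n$ be the supremum of the times $t<\min(T,T_{max}(\xi_n^0))$ such that $X^{u_n}_\tau(B_{R_0})\subset B_R$ for all $\tau\leq t$. The continuation criterion gives $T_n<T_{max}(\xi^0_n)$.

On $[0,T_n]$ both relative vorticities lie in $\X_{M,R}$. By Proposition \ref{BSProp} and \eqref{Stability}, $\sup_{t\leq T_n}\|u_n-u\|_{L^2}\to0$. The fields have a common modulus of continuity in $x$, so also $\sup_{t\leq T_n}\|u_n-u\|_{L^\infty}\to0$. By (F3) the flows converge uniformly on these intervals. Thus $X^{u_n}_{T_n}(B_{R_0})\subset B_{R-1/2}$ for large $n$, which forces $T_n=T$.
\end{proof}

\section{Regularity in all dimensions}\label{GlobalSection}

\subsection{Removing the fast particles}

We will keep a particle when its normalized displacement lies below a threshold. With a constant threshold, the retained set could depend discontinuously on the flow, because a level set of the displacement could have positive measure. A sufficiently rough threshold prevents this.

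\begin{lemma}\label{ThetaLemma}
There is a Borel function $\theta:[0,+\infty)\to[1,2]$, continuous except at dyadic rationals, such that $\{r\in I:\theta(r)=g(r)\}$ has measure zero for every compact interval $I\subset[0,+\infty)$ and every H\"older continuous $g:I\to\R$.
\end{lemma}

\begin{proof}
Let $b_n(r)\in\{0,1\}$ be the $n$th binary digit of $r$ after the point, and put
\[
\theta(r)=1+\sum_{j=1}^\infty2^{-j}b_{j^2}(r).
\]
The series converges uniformly, which gives the stated continuity. On a dyadic interval $I'$ of length $2^{-j^2}$, the digits $b_n$ with $n\leq j^2$ are constant. The later digits are independent and uniformly distributed for normalized Lebesgue measure on $I'$. Hence $\theta|_{I'}$ is uniformly distributed on an interval of length $2^{-j}$.

If $g$ has H\"older exponent $\alpha$, then $g(I\cap I')$ lies in an interval of length $C2^{-\alpha j^2}$. So $\theta=g$ on a proportion at most $C2^{j-\alpha j^2}$ of $I'$. Sum over the intervals $I'$ meeting $I$, and let $j\to\infty$.
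\end{proof}

We now prove Theorem \ref{MainIntro}, first in a quantitative form for data in $\X$.

\begin{theorem}\label{MainThm}
Let $\xi^0\in\X_{M,R}$, $\gamma>\frac12$, and $\lambda>0$, and put $E=C_*(M,R)$. There is a compact axisymmetric set $F\subset B_R$ with
\begin{equation}\label{VolumeBound}
|B_R\setminus F|\leq\frac{E^2}{\lambda^2}\sum_{n=0}^\infty(n+1)^{-2\gamma},
\end{equation}
such that the solution $u$ with datum $\one_F\xi^0$ is global, and for all $t\geq0$,
\begin{equation}\label{FlowBound}
\max_{x\in B_R}|X^u_t(x)|\leq C(1+t)\log^\gamma(2+t).
\end{equation}
Here $C$ depends only on $d,M,R,\gamma$, and $\lambda$. If $\xi^0$ is odd in $z$, then $F$ can be taken symmetric about $z=0$.
\end{theorem}

\begin{proof}
For $n\geq0$, set
\[
\lambda_n=\lambda2^n(n+1)^\gamma,\qquad \rho_n=R+2\lambda_n,\qquad\V_n=\V(C_*(M,\rho_n),2^n).
\]
For a field $v$ in some $\V(A,2^N)$, and for $0\leq n\leq N$, define
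\begin{gather*}
D^v_n(x)=\frac1{\lambda_n}\max_{0\leq t\leq2^n}|X^v_t(x)-x|,\\
F^v_n=\left\{x\in B_R:D^v_j(x)\leq\theta(|x'|)\text{ for }0\leq j\leq n\right\}.
\end{gather*}
These sets are axisymmetric and decrease with $n$. They are symmetric about $z=0$ if $v$ is equivariant under the reflection. Since $\theta\leq2$,
\begin{equation}\label{Confined}
X^v_t(F^v_n)\subset B_{\rho_n}\qquad\text{for }0\leq t\leq2^n.
\end{equation}

\emph{Step 1: a fixed point on $[0,2^N]$.}
By (F2), $D^v_n$ is H\"older continuous on $B_R$. Applying Lemma \ref{ThetaLemma} for each fixed $z$, and then Fubini's theorem, shows that $\{x\in B_R:D^v_n(x)=\theta(|x'|)\}$ is a null set. If $v_j\to v$ in $\V_N$, then $D^{v_j}_n\to D^v_n$ uniformly by (F3). Outside the null sets just described, it follows that $\one_{F_N^{v_j}}\to\one_{F^v_N}$ pointwise. Hence
\begin{equation}\label{SetCont}
v\mapsto\one_{F^v_N}\quad\text{is continuous from $\V_N$ to $L^1$.}
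\end{equation}
By \eqref{Confined}, \eqref{SetCont}, and Lemma \ref{FixedLemma}, there is a solution $u_N\in\V_N$ with datum $\one_{G_N}\xi^0$, where $G_N=F^{u_N}_N$. If $\xi^0$ is odd, we take $u_N$ equivariant under the reflection.

\emph{Step 2: the removed set is small.}
The datum of $u_N$ lies in $\X_{M,R}$. By conservation of energy, $\|u_N(\cdot,t)\|_{L^2}\leq E$ on $[0,2^N]$. This bound depends on neither $N$ nor $\lambda$. Minkowski's inequality and preservation of volume give, for $n\leq N$,
\[
\lambda_n\|D_n^{u_N}\|_{L^2}\leq\int_0^{2^n}\left\|u_N(X_t^{u_N}(\cdot),t)\right\|_{L^2}\diff t\leq2^nE.
\]
By Chebyshev's inequality, $|\{D^{u_N}_n>1\}|\leq a_n$, where $a_n=E^2\lambda^{-2}(n+1)^{-2\gamma}$. Since $\theta\geq1$, we conclude that for $m\leq N$,
\begin{equation}\label{Tails}
|B_R\setminus G_N|\leq\sum_{n\geq0}a_n,\qquad|F^{u_N}_m\setminus G_N|\leq\sum_{n>m}a_n.
\end{equation}

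\emph{Step 3: the limit $N\to\infty$.}
Fix $n$, and let $N\geq n$. Since $G_N\subset F_n^{u_N}$, \eqref{Confined} shows that the relative vorticity of $u_N$ lies in $\X_{M,\rho_n}$ for $t\leq2^n$. The restrictions of the $u_N$ to $[0,2^n]$ therefore belong to $\V_n$, and they are relatively compact there by Lemma \ref{FixedLemma}(a). Along a diagonal subsequence, $u_N\to u$ in $\V_n$ for every $n$.

Let $G=\bigcap_mF^u_m$. For $m\leq N$,
\[
|G_N\triangle G|\leq|F^{u_N}_m\setminus G_N|+|F^{u_N}_m\triangle F^u_m|+|F^u_m\setminus G|.
\]
The middle term tends to zero as $N\to\infty$, by \eqref{SetCont}. The other two tend to zero as $m\to\infty$, uniformly in $N$, by \eqref{Tails} and the definition of $G$. Thus $\one_{G_N}\to\one_G$ in $L^1$, and $G$ satisfies \eqref{VolumeBound}. As in \eqref{WeakLimit}, the relative vorticity of $u_N$ at time $t$ converges in distributions to $(\one_G\xi^0)\circ(X^u_t)^{-1}$. By Proposition \ref{BSProp}, $u$ is a global solution with datum $\one_G\xi^0$.

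Let $F$ be the closure of $G$. Each $D_n^u$ is continuous, so a point of $F$ belongs to $G$ unless its radial coordinate is a dyadic rational. Hence $\one_F=\one_G$ almost everywhere. In the odd case $u$ is equivariant under the reflection, so $F$ is symmetric.

\emph{Step 4: the growth bound.}
Fix $t$, and let $n\geq0$ be the least integer with $t\leq2^n$. During $[0,t]$ the vorticity is supported in $B_{\rho_n}$, and $u$ is harmonic outside this ball. The mean value property gives $|u|\leq C_dE$ outside $B_{\rho_n+1}$. Therefore every $x\in B_R$, whether or not it lies in $F$, satisfies
\[
|X^u_t(x)|\leq \rho_n+1+C_dEt.
\]
Since $2^n\leq2(1+t)$, this proves \eqref{FlowBound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainIntro}]
Choose a compact axisymmetric set $F'$ on which $\xi^0$ is bounded, with $\|\xi^0\|_{L^1(\R^d\setminus F')}<\epsilon/2$. If $\xi^0$ is odd, choose $F'$ symmetric. Then $\one_{F'}\xi^0\in\X_{M,R}$ for some $M,R>0$. Apply Theorem \ref{MainThm} to this function, with $\lambda$ so large that the right side of \eqref{VolumeBound} is less than $\epsilon/(2M)$, and intersect the resulting set with $F'$. The bound on the support follows from \eqref{FlowBound}, and \eqref{MainBound} then follows from $|\omega|\leq Mr^k$.
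\end{proof}

\subsection{Generic data}

\begin{proof}[Proof of Theorem \ref{GenericIntro}]
Let $\mathcal D\subset\Y$ be the set of data whose solutions are global and satisfy \eqref{FlowBound} with $\gamma=\frac34$ and some constant $C$. By Theorem \ref{MainThm}, $\mathcal D$ is dense in $\Y$.

The set $\{T_{max}>T\}$ contains $\mathcal D$, and it is open by Proposition \ref{OpenProp}. Smooth data are dense in $\Y$: cut off near the axis, the plane $z=0$, and $\p B_R$, and then mollify in $(r,z)$. An open dense set meets a dense subspace in a relatively open dense set. This proves (i).

For $j\geq2$, let $U_j$ be the set of data for which there is $t\in(j,T_{max})$ with
\[
\max_{B_R}|X^u_t|<\frac{t\log t}{j}.
\]
This set is open by Proposition \ref{OpenProp}, and it contains $\mathcal D$. Thus $\bigcap_jU_j$ is a dense $G_\delta$ set. Its elements satisfy (ii), because $\|\omega(\cdot,t)\|_{L^\infty}\leq M\max_{B_R}|X^u_t|^k$.
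\end{proof}

\subsection{Arbitrary smooth data}

\begin{proof}[Proof of Theorem \ref{RateIntro}]
Constants in this proof depend only on the quantities listed in the theorem. Let
\[
H(t)=\int(1+r)^k|\xi(x,t)|\diff x,
\]
so that $\|\omega\|_{L^1}\leq H\leq2^k(\|\xi^0\|_{L^1}+\|\omega\|_{L^1})$. The velocity is bounded on compact subintervals of $[0,T_{max})$, so $H$ is either always infinite or always finite. In the first case there is nothing to prove.

In the second case, \eqref{FS}, \eqref{LJ}, and conservation of energy give
\[
|u|=|u|^{\frac4k}|u|^{1-\frac4k}\leq C(1+r)H^\beta,\qquad\beta=\frac{k-4}{2k}>0.
\]
Since $|\xi|$ is transported, $H'\leq CH^{1+\beta}$. If $H$ were bounded, then $u$ would be bounded by \eqref{FS}. Each particle would then move a bounded distance, so $\omega$ would stay bounded, contrary to the Beale--Kato--Majda criterion. Hence $H(t_n)\to+\infty$ for some $t_n\to T_{max}$. Integrating $(H^{-\beta})'\geq-C$ from $t$ to $t_n$, we obtain
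\[
H(t)\geq c(T_{max}-t)^{-1/\beta},\qquad\frac1\beta=2\,\frac{d-2}{d-6}.
\]
Finally, \eqref{EnergyL1} and conservation of energy bound $\|\omega(\cdot,t)\|_{L^1}$ from below by a positive constant. Therefore $H\leq C\|\omega\|_{L^1}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PartialIntro}]
Let $M=\|\xi^0\|_{L^\infty}$ and $\xi^0\in\X_{M,R}$. By Theorem \ref{MainThm}, there are global solutions $u_n$ with data $\xi^0_n\to\xi^0$ in $\X_{M,R}$. They satisfy $|\xi_n|\leq M$ and $\|u_n(\cdot,t)\|_{L^2}=\|u_n^0\|_{L^2}\to\|u^0\|_{L^2}$.

For any $\rho>0$, the field $u_n-\B(\one_{B_{2\rho}}\xi_n)$ is harmonic inside $B_{2\rho}$ and bounded in $L^2$. So $u_n$ is bounded and log-Lipschitz on $B_\rho$, uniformly in $n$ and $t$. Also $\p_tu_n$ is bounded in $H^{-\sigma}$ for $\sigma>1+\frac d2$, because $u_n\otimes u_n$ is bounded in $L^1$. These bounds give local equicontinuity in $(x,t)$, so a subsequence converges locally uniformly. The limit $u$ is a locally log-Lipschitz weak solution satisfying the two stated bounds. It agrees with the smooth solution on $[0,T_{max})$ by Proposition \ref{OpenProp}.

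Let $Y(\tau;x,t)$ and $Y_n(\tau;x,t)$ be the trajectories of $u$ and $u_n$ that pass through $x$ at time $t$. Let $\mathcal G$ be the set of $(x,t)$ for which $Y(\cdot\,;x,t)$ exists on all of $[0,t]$. By continuous dependence, $\mathcal G$ is open in $\R^d\times[0,+\infty)$, and $Y_n\to Y$ locally uniformly on it. If $(x,t)\notin\mathcal G$, then the backward trajectory leaves every compact set, and so
\[
d_n(x)=\max_{0\leq\tau\leq t}|Y_n(\tau;x,t)-x|\longrightarrow+\infty.
\]
As in Step 2 above, $\|d_n\|_{L^2}\leq t\|u_n^0\|_{L^2}$. By Fatou's lemma, the complement of $\mathcal G$ has null time slices. Let $\Sigma$ be the union of this complement and $\{r=0\}$. A backward trajectory that starts outside $\Sigma$ remains outside $\Sigma$.

The function $\xi^0$ is smooth off the axis, and
\[
\left\|\xi_n(\cdot,t)-\xi^0(Y_n(0;\cdot,t))\right\|_{L^1}=\|\xi_n^0-\xi^0\|_{L^1}\to0.
\]
Therefore
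\begin{equation}\label{LimitVort}
\omega(x,t)=r^k\xi^0(Y(0;x,t))\qquad\text{outside }\Sigma.
\end{equation}
We claim that for each $m\geq1$, every point outside $\Sigma$ has a space-time neighbourhood on which $u$ is bounded in $C_x^{m,\alpha}$ for some $\alpha>0$. The map $Y(0;\cdot,t)$ is locally H\"older, locally uniformly in $t$. By \eqref{LimitVort} the same is true of $\Omega$, and interior Schauder estimates for $\Delta u=\divr\Omega$ give the case $m=1$.

Assume the claim for $m$. Covering a backward trajectory by finitely many such neighbourhoods shows that $Y(0;\cdot,t)$ is locally bounded in $C^{m,\alpha}$ for some $\alpha>0$. By \eqref{LimitVort} so is $\Omega$, and the Schauder estimates give the claim for $m+1$.
\end{proof}

\section{Anti-parallel flows}\label{AntiSection}

The proof of Theorem \ref{AntiIntro} uses three moments of the vorticity. For smooth solutions, \eqref{Mom0} and \eqref{Mom2} below are contained in \cite[Theorem 6.5 and Proposition 6.7]{MT}, and the first goes back to \cite{CJ} when $d=3$. To our knowledge, the idea of obtaining linear spreading from monotone mixed moments and an exterior energy bound is due to Cao, Fan, and Qin \cite{CFQ} in three dimensions. The weight that we use in general dimension is
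\[
\Phi(r,z)=\int_0^z(r^2+s^2)^{\frac k2}\diff s.
\]
We also set
\[
P_0(t)=\int\frac{u_r^2}{r^{k+1}}\diff x,\qquad
P_1(t)=\int\frac{|x|^{k-2}}{r^{k+1}}(ru_z-zu_r)^2\diff x.
\]

\begin{proposition}\label{MomentProp}
Every solution with datum in $\X$ satisfies, on $[0,T_{max})$,
\begin{align}
\frac{\diff}{\diff t}\int z\,\xi\diff x&\leq-kP_0(t),\label{Mom0}\\
\frac{\diff}{\diff t}\int\Phi\,\xi\diff x&\leq-kP_1(t),\label{Mom1}\\
\frac{\diff}{\diff t}\int r^{k+1}z\,\xi\diff x&=K_0-dK_z(t).\label{Mom2}
\end{align}
\end{proposition}

\begin{proof}
Let $\phi$ be one of the three weights, and let subscripts on $\phi$ denote derivatives. The weight is smooth for $r>0$, and $|\nabla\phi|\leq C(1+|x|)^{k+1}$. Differentiating along the flow gives
\[
\frac{\diff}{\diff t}\int\phi\,\xi\diff x=m_k\iint_{r>0}\omega(u_r\phi_r+u_z\phi_z)\diff r\diff z.
\]
Since $\p_ru_r+\p_zu_z=-ku_r/r$, we have almost everywhere
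\begin{align*}
\omega u_r&=\p_r(u_ru_z)+\tfrac12\p_z(u_z^2-u_r^2)+\tfrac kru_ru_z,\\
\omega u_z&=\tfrac12\p_r(u_z^2-u_r^2)-\p_z(u_ru_z)-\tfrac kru_r^2.
\end{align*}
We integrate by parts over $\{r>\delta\}$. There is no contribution from infinity, because $|u|^2|\nabla\phi|\leq C(1+|x|)^{-k-1}$. As $u$ is continuous and $u_r=0$ on the axis, dominated convergence applies to the boundary term at $r=\delta$. We obtain
\begin{equation}\label{Virial}
\frac1{m_k}\frac{\diff}{\diff t}\int\phi\,\xi\diff x=\lim_{\delta\to0}\iint_{r>\delta}Q_\phi\diff r\diff z-\frac12\int_\R\phi_z(0,z)u_z(0,z)^2\diff z,
\end{equation}
where
\[
Q_\phi=\phi_{rz}(u_r^2-u_z^2)+\left(\phi_{zz}-\phi_{rr}+\frac kr\phi_r\right)u_ru_z-\frac kr\phi_zu_r^2.
\]

For $\phi=z$, we have $Q_\phi=-ku_r^2/r$ and $\phi_z=1$. This gives \eqref{Mom0}.

For $\phi=r^{k+1}z$, we have $Q_\phi=r^k(u_r^2-(k+1)u_z^2)$ and $\phi_z(0,z)=0$. With conservation of energy, this gives \eqref{Mom2}.

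For $\phi=\Phi$, write $\rho=|x|$. Then $\Phi_z=\rho^k$, $\Phi_{rz}=kr\rho^{k-2}$, $\Phi_{zz}=kz\rho^{k-2}$, and
\[
\Phi_{rr}-\frac kr\Phi_r=-k\int_0^z(r^2+s^2)^{\frac k2-2}\left(r^2+(k-1)s^2\right)\diff s=-kz\rho^{k-2}.
\]
It follows that
\[
Q_\Phi=k\rho^{k-2}\left(r(u_r^2-u_z^2)+2zu_ru_z-\frac{\rho^2}{r}u_r^2\right)=-\frac{k\rho^{k-2}}{r}(ru_z-zu_r)^2.
\]
Since $\Phi_z\geq0$, \eqref{Virial} gives \eqref{Mom1}.
\end{proof}

From now on the solution is anti-parallel. Then $z\xi\geq0$ and $\Phi\xi\geq r^kz\xi=|z\omega|$. With $J=\int\Phi\,\xi^0\diff x$, Proposition \ref{MomentProp} yields
\begin{equation}\label{Apriori}
\sup_{t<T_{max}}\int|z\omega|\diff x\leq J,\qquad\int_0^{T_{max}}(P_0+P_1)\diff t<+\infty.
\end{equation}
The first bound keeps the energy close to the plane of symmetry.

\begin{lemma}\label{BoxLemma}
For $L\geq1$, let $Z_L(t)=\{r\leq S(t)+2L,\ |z|\leq2L\}$. Then
\[
\int_{\R^d\setminus Z_L(t)}|u(x,t)|^2\diff x\leq\frac CL,
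\]
where $C$ depends only on $d$, $\|\xi^0\|_{L^\infty}$, and $J$.
\end{lemma}

\begin{proof}
Write $u=u^{(1)}+u^{(2)}$, where $u^{(1)}=\B(\one_{\{|z|\leq L\}}\xi)$. By \eqref{Apriori}, the vorticity of $u^{(2)}$ has $L^1$ norm at most $J/L$. Hence $\|u^{(2)}\|_{L^2}^2\leq C/L$ by \eqref{EnergyL1}.

The matrix $\Omega(y)$ is odd in $y_d$. In the formula \eqref{BS} for $u^{(1)}$, we may therefore subtract the value of the kernel at $\bar y=(y',0)$. If $x\notin Z_L(t)$, $y\in\supp\xi$, and $|y_d|\leq L$, then $|x-\bar y|\geq2L\geq2|y_d|$. By the mean value theorem,
\[
|u^{(1)}(x)|\leq C\int|y_d\,\omega(y)|\,\frac{\one_{\{|x-\bar y|\geq2L\}}}{|x-\bar y|^d}\diff y.
\]
Minkowski's inequality now gives $\|u^{(1)}\|_{L^2(\R^d\setminus Z_L(t))}\leq CJL^{-d/2}$.
\end{proof}

\begin{proposition}\label{VerticalProp}
For every anti-parallel solution and every $\delta>0$, there is a nonnegative $g\in L^1(0,T_{max})$ such that
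\begin{equation}\label{Vertical}
K_z(t)\leq\delta+(1+S(t))g(t)\qquad\text{for }0\leq t<T_{max}.
\end{equation}
\end{proposition}

\begin{proof}
We have
\[
u_z^2\leq\frac2{r^2}(ru_z-zu_r)^2+\frac{2z^2}{r^2}u_r^2.
\]
Since $k\geq1$, the following hold on $Z_L(t)$:
\[
\frac1{r^2}\leq\frac{|x|^{k-1}}{r^{k+1}}\leq(S(t)+4L)\frac{|x|^{k-2}}{r^{k+1}},\qquad
\frac{z^2}{r^2}\leq\frac4{L^2}+\frac{4L^{2k}}{r^{k+1}}.
\]
For the second inequality, consider $r\geq L^2$ and $r\leq L^2$ separately. Integrating over $Z_L(t)$, and using Lemma \ref{BoxLemma} on its complement, we find
\[
K_z(t)\leq\frac CL+\frac{8K_0}{L^2}+2(S(t)+4L)P_1(t)+8L^{2k}P_0(t).
\]
Choose $L$ so that the first two terms add up to at most $\delta$, and let $g=8L^{2k}(P_0+P_1)$. This function is integrable by \eqref{Apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AntiIntro}]
(i) Let $S^*(t)=\sup_{\tau\leq t}S(\tau)$. By \eqref{Apriori},
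\[
0\leq\int r^{k+1}z\,\xi\diff x\leq JS(t).
\]
Integrate \eqref{Mom2} in time, and apply \eqref{Vertical} with $\delta=K_0/(2d)$. This gives
\[
K_0t\leq JS(t)+d\int_0^tK_z\diff\tau\leq JS^*(t)+\frac{K_0t}2+d\,(1+S^*(t))\|g\|_{L^1}.
\]
Hence $t\leq C(1+S^*(t))$. Since $S^*(t)\geq S(0)>0$, (i) follows.

(ii) Let $\mathcal D\subset\A_{M,R}$ be the dense set from the proof of Theorem \ref{GenericIntro}. It remains dense when the zero datum is removed. For data in $\mathcal D$, the bound \eqref{FlowBound} with $\gamma=\frac34$ gives
\[
\int_0^\infty\frac{\diff t}{1+S(t)}=+\infty.
\]
If $K_z(t)\geq2\delta>0$ for all large $t$, then \eqref{Vertical} would give $g\geq\delta/(1+S)$ for all large $t$, contradicting $g\in L^1$. Therefore
\begin{equation}\label{Liminf}
\liminf_{t\to+\infty}K_z(t)=0\qquad\text{for all data in }\mathcal D.
\end{equation}
The set of data for which $K_z(t)<\kappa K_0$ at some $t<T_{max}$ is open by Proposition \ref{OpenProp}. It contains $\mathcal D\setminus\{0\}$ by \eqref{Liminf}, so its complement is closed and nowhere dense. The statement for smooth data follows from their density, as in Theorem \ref{GenericIntro}.

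(iii) For $j\geq1$, the set of data for which $K_z(t)<1/j$ at some $t\in(j,T_{max})$ is open, and it contains $\mathcal D$ by \eqref{Liminf}. The intersection of these sets is the required dense $G_\delta$ set.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CFQ} Cao, Fan, and Qin, reference [5] of \cite{DJMW}. The result is quoted here from Table 1 of that paper.
\end{thebibliography}

\end{document}
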